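\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{exem}{Example}
\newtheorem{rmk}{Remark}

\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\ip}{\mathrm{i}}
\newcommand{\fp}{\hat{\omega}}
\newcommand{\Adm}{\mathcal{I}}

\begin{document}

\title{A Direct Proof of the Darboux Theorem for Multisymplectic and
       Polysymplectic Fiber Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the Darboux theorem of Forger and Gomes for
polylagrangian and multilagrangian fiber bundles, degenerate forms included.
In a chart adapted to the distinguished foliation, the form is integrated one
variable at a time, and the coefficients of the resulting primitive are the
canonical momenta. Neither a linear normal form nor a deformation argument is
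needed.
\end{abstract}


\section*{Introduction}

Calculations in covariant hamiltonian field theory are usually carried out in
coordinates in which the multisymplectic form reads
\begin{equation} \label{eq:MS}
 \omega~=~dq^i \wedge dp_i^\mu \wedge d^{\,n}x_\mu \,-\, dp \wedge d^{\,n}x~,
\end{equation}
where the $x^\mu$ are coordinates on an $n$-dimensional space-time,
$d^{\,n}x = dx^1 \wedge \ldots \wedge dx^n$ and
$d^{\,n}x_\mu = \ip_{\partial/\partial x^\mu}\, d^{\,n}x$. A closed
non-degenerate form of higher degree need not admit such coordinates. Forger
and Gomes~\cite{FG} characterized the forms on a fiber bundle that do, by the
presence of a large involutive isotropic distribution~$L$. Their Darboux
theorem has two versions, one for partially horizontal (``multilagrangian'')
forms and one for vector-valued (``polylagrangian'') forms along the fibers.
Both allow arbitrary degree and a non-trivial kernel.

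Our purpose is to prove both versions by one elementary argument.

The model is a classical observation about a symplectic form $\omega$ with a
lagrangian foliation $q^i = \mathrm{const}$. Suppose that $\omega = d\theta$,
where $\theta$ vanishes on the leaves. Then $\theta = p_i \, dq^i$ for certain
functions $p_i$, so $\omega = dp_i \wedge dq^i$, and non-degeneracy forces
$(q^i,p_i)$ to be a chart. To repeat this on a fiber bundle, one needs a
primitive that obeys two constraints: it must vanish on~$L$, and it must
accept one vertical argument fewer than $\omega$ is allowed to. Both are met
by a suitable ordering of the variables. If the Poincar\'e lemma is proved by
integrating one variable after another, then
\begin{quote}
 \emph{every monomial of the primitive arises from a monomial of $\omega$ by
 deleting its first factor.}
\end{quote}
We list the coordinates along $L$ first, the other fiber coordinates next, and
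the base coordinates last. The deleted factor is then exactly the one that the
two constraints require us to remove.

The usual route in higher degree is longer. Martin~\cite{Mar} treated scalar
forms without horizontality condition by adapting the path method of
Moser~\cite{Mo}; a complete account is given in Ref.~\cite{SW}, and the
extension to the forms of field theory in Ref.~\cite{LDS}. The proof in
Ref.~\cite{FG} is of the same kind. It constructs isotropic complements of $L$
by two inductions, deduces a linear normal form, joins $\omega$ to a constant
form by a path $\omega_t$, checks that the $\omega_t$ remain multilagrangian,
finds a primitive $\alpha$ of $\omega_0 - \omega$, and integrates a time
dependent vector field $X_t$ along $L$ with $\ip_{X_t}\omega_t = \alpha$. This
last equation is solvable only if $\alpha$ obeys the two constraints above.
Thus the path method already needs a primitive of the kind we construct, and
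our point is that all its other steps can be dropped. Moser's method also
underlies the flatness criterion for isotropic distributions in the recent
Ref.~\cite{LIL}. A wider class of isotropic distributions is studied in
Ref.~\cite{Go}, and structure theorems of a more global nature, which use
connections along the leaves, are found in Refs~\cite{CIL,FY}. For
non-degenerate vector-valued $2$-forms on a manifold, the theorem goes back to
Awane~\cite{Aw}, and a shorter proof of that case is given in
Ref.~\cite{GLRR}.

Our two ingredients are themselves old. Primitives adapted to a lagrangian
foliation are standard in geometric quantization~\cite{Wo}. The view of a
primitive as a map into a bundle of forms appears in the ``special
multisymplectic manifolds'' of Ref.~\cite{LDS}, which follow Tulczyjew, and in
the embedding theorem of Ref.~\cite{BBV}. Integration one variable at a time
is a textbook proof of the Poincar\'e lemma~\cite{BT,Ru}. What we add is the
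remark that, with the variables in the right order, the two together prove the
entire theorem.

Section~\ref{sec:DEF} contains the definitions. Section~\ref{sec:INT} reproves
the criterion of Ref.~\cite{FG} under which $L$ is automatically involutive,
and can be skipped if involutivity is assumed. The Darboux theorem is proved
in Section~\ref{sec:DT}, using the Poincar\'e lemma of Appendix~\ref{app:PL}.
Appendix~\ref{app:CE} concerns two borderline cases. Beyond elementary
exterior calculus, we use only the Frobenius theorem and the inverse function
theorem.


\section{Polylagrangian and multilagrangian fiber bundles}
\label{sec:DEF}

All objects are smooth. Let $\pi: P \to M$ be a fiber bundle over an
$n$-dimensional manifold, $VP$ its vertical bundle, and $L$ a vector subbundle
of $VP$ of codimension $N$ in~$VP$. Fix $k \geqslant 1$. For a form $\omega$
we put $\omega^\flat(v) = \ip_v \omega$ and $\ker\omega = \ker\omega^\flat$.
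The following two notions are those of Ref.~\cite{FG}.

\begin{defi} \label{def:POLY}
 Let $\hat{T}$ be a vector bundle of rank $\hat{n}$ over~$M$ and $\fp$ a
 nowhere vanishing section of $\bw^{k+1} V^*P \otimes \pi^*\hat{T}$ whose
 restriction to each fiber of~$P$ is closed. Then $\fp$ is
 \textbf{polylagrangian} of rank~$N$, with distribution~$L$, if
 \begin{equation} \label{eq:POLY}
  \fp^\flat(L)~=~\bw^k L^\bot \otimes \pi^*\hat{T}~,
 \end{equation}
 where $L^\bot$ is the annihilator of $L$ in~$V^*P$. The non-degenerate forms
 with $k=1$ are called \textbf{polysymplectic}.
\end{defi}

\begin{defi} \label{def:MULT}
 Let $1 \leqslant r \leqslant k+1$ and $k+1-r \leqslant n$. Let $\omega$ be a
 nowhere vanishing closed $(k+1)$-form on~$P$ which gives zero whenever more
 than $r$ of its arguments are vertical. Then $\omega$ is
 \textbf{multilagrangian} of rank~$N$ and horizontality degree $k+1-r$, with
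 distribution~$L$, if
 \begin{equation} \label{eq:MULT}
  \omega^\flat(L)~=~\bw^k_{r-1} L^\bot~,
 \end{equation}
 where $L^\bot$ is the annihilator of $L$ in~$T^*P$, and $\bw^k_{r-1} L^\bot$
 consists of those elements of $\bw^k L^\bot$ which give zero whenever more
 than $r-1$ arguments are vertical. The non-degenerate forms with $k=n$ and
 $r=2$ are called \textbf{multisymplectic}.
\end{defi}

For $r=1$ it is understood, as in Ref.~\cite{FG}, that $L = VP$ and $N=0$; see
Example~\ref{ex:R1} for what happens otherwise. The \textbf{symbol} of a
multilagrangian form $\omega$ is the $r$-form $\fp$ along the fibers that
assigns to vertical vectors $v_1,\ldots,v_r$ the horizontal form
$\omega(v_1,\ldots,v_r,\,\cdot\,,\ldots,\,\cdot\,)$, read as an element of
$\bw^{k+1-r}\, T^*M$.

To handle both definitions together, we work locally, with coordinates $x^\mu$
on~$M$, and use the following notation.
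\begin{itemize}
 \item In the polylagrangian case, write $\fp = \omega^a \otimes \hat{e}_a$ in
       a local frame $\hat{e}_1,\ldots,\hat{e}_{\hat{n}}$ of~$\hat{T}$. Put
       $m=N$, and let $e^1,\ldots,e^m$ be a local frame of~$L^\bot$. Let
       $\Adm$ be the set of all increasing $k$-tuples in $\{1,\ldots,m\}$.
       Exterior and Lie derivatives of the $\omega^a$ are taken on each fiber.
 \item In the multilagrangian case, let the index $a$ take the single
       value~$1$, with $\omega^1 = \omega$. Put $m = N+n$, and let
       $e^1,\ldots,e^m$ be a local frame of~$L^\bot$ with
       $e^{N+\mu} = dx^\mu$. Let $\Adm$ be the set of increasing $k$-tuples in
       $\{1,\ldots,m\}$ having at most $r-1$ entries $\leqslant N$.
\end{itemize}
For $I = (j_1,\ldots,j_k)$, put $e^I = e^{j_1} \wedge \ldots \wedge e^{j_k}$.
As $I$ runs through~$\Adm$, the $e^I \otimes \hat{e}_a$ form a frame of the
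right-hand side of~(\ref{eq:POLY}), and the $e^I$ one of the right-hand side
of~(\ref{eq:MULT}). A linear map is onto precisely when its components are
linearly independent. So either equation says that
\begin{equation} \label{eq:C}
 \begin{gathered}
  \ip_v \omega^a~=~\sum_{I \in \Adm} c^a_I(v) \, e^I
  \qquad \mbox{for $v \in L$}~, \\
  \mbox{with sections $c^a_I$ of $L^*$ that are linearly independent at each
        point.}
 \end{gathered}
\end{equation}

The next proposition is all the linear algebra we need. The argument for the
kernel is that of \cite[Propositions~1 and~4]{FG}.

\begin{prp} \label{prp:KER}
 For each $a$, we have $\ip_u \ip_v \omega^a = 0$ for all $u,v \in L$, and
 $\ker \omega^a \subset L$.
\end{prp}

\begin{proof}
 The first claim follows from~(\ref{eq:C}), because the $e^j$ vanish on~$L$.

 Next, $m \geqslant k$. Otherwise $\Adm$ would be empty, and each $\omega^a$
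 would descend to a $(k+1)$-form on the $m$-dimensional quotient by~$L$, hence
 vanish. It follows that every index $j$ occurs in some $I \in \Adm$. This is
 clear in the polylagrangian case. In the multilagrangian case, complete $j$
 to a $k$-tuple, using indices $>N$ as long as there are any left. The number
 of entries $\leqslant N$ is then at most $\max(1,k-n) \leqslant r-1$ if
 $r \geqslant 2$, and is zero if $r=1$.

 Now let $\ip_v \omega^a = 0$. Given $I \in \Adm$, use~(\ref{eq:C}) to find
 $u \in L$ with $\ip_u \omega^a = e^I$. Then
 $\ip_v e^I = - \ip_u \ip_v \omega^a = 0$, so $e^j(v) = 0$ for every $j$
 in~$I$. Hence all $e^j(v)$ vanish, that is, $v \in L$.
\end{proof}


\section{Integrability}
\label{sec:INT}

The Darboux theorem assumes $L$ to be involutive, and its statement in
Ref.~\cite{FG} records that this is often automatic. We include a proof of
that supplement. It keeps the pigeonhole idea of \cite[Theorem~9]{FG}, but
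does without the decomposition of $L$ into kernels and without the calculus of
symbols.

\begin{thm}[Integrability theorem] \label{thm:INT}
 The distribution $L$ of a polylagrangian form is involutive if
 $\hat{n} \geqslant 3$. The distribution $L$ of a multilagrangian form with
 $N \geqslant r-1$ is involutive if $\binom{n}{k+1-r} \geqslant 3$.
\end{thm}

\begin{rmk} \label{rmk:NR}
 The inequality $N \geqslant r-1$ says that the symbol is not zero. It is used
 tacitly in Ref.~\cite{FG}, where the proof passes to the symbol, and
 Example~\ref{ex:NR} shows that it cannot be omitted. It only normalizes~$r$:
 if $N < r-1$, then Definition~\ref{def:MULT} also holds with $N+1$ in place
 of~$r$. It is not assumed in Section~\ref{sec:DT}.
\end{rmk}

\begin{proof}
 Complete the $c^a_I$ to a local frame of~$L^*$, and take the dual frame
 of~$L$. For each field $X$ of this frame, all but at most one of the
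 functions $c^a_I(X)$ vanish identically. We exhibit a family of at least
 three closed forms such that
 \begin{itemize}
  \item[(i)] each field of the frame lies in the kernel of all but at most one
             of them;
  \item[(ii)] a vertical vector in the kernel of any one of them lies in~$L$.
 \end{itemize}
 In the polylagrangian case the $\omega^a$ will do, by~(\ref{eq:C}) and
 Proposition~\ref{prp:KER}.

 In the multilagrangian case we may suppose $r \geqslant 2$, since otherwise
 $L = VP$. Take the forms $\Omega_K = \omega \wedge dx^K$, where $K$ runs
 through the increasing tuples of length $n-(k+1-r)$ in $\{1,\ldots,n\}$. For
 $u \in L$ we have $\ip_u \Omega_K = \sum_I c^1_I(u) \, e^I \wedge dx^K$. Each
 $e^I$ with $I \in \Adm$ contains at least $k+1-r$ factors $dx^\mu$, so
 $e^I \wedge dx^K = 0$ unless these are exactly the factors missing
 from~$dx^K$. This gives~(i). It also shows that, for fixed~$K$, every form
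 \[
  e^{i_1} \wedge \ldots \wedge e^{i_{r-1}} \wedge d^{\,n}x
  \qquad (1 \leqslant i_1 < \ldots < i_{r-1} \leqslant N)
 \]
 equals $\ip_u \Omega_K$ for some $u \in L$. A vertical vector $v$ with
 $\ip_v \Omega_K = 0$ therefore lies in the kernel of all these forms. Since
 $1 \leqslant r-1 \leqslant N$, we get $e^i(v) = 0$ for all $i \leqslant N$,
 which gives~(ii).

 Now let $X$ and $Y$ be two fields of the frame. By~(i), some form $\Omega$ of
 the family has $\ip_X \Omega = \ip_Y \Omega = 0$. As $\Omega$ is closed,
 $\mathcal{L}_X \Omega = 0$, and so
 \[
  \ip_{[X,Y]} \Omega~=~\mathcal{L}_X \ip_Y \Omega - \ip_Y \mathcal{L}_X \Omega~
  =~0~.
 \]
 The field $[X,Y]$ is vertical, so it lies in $L$ by~(ii).
\end{proof}


\section{The Darboux Theorem}
\label{sec:DT}

The following are Theorems~10 and~11 of Ref.~\cite{FG}; the second also covers
the value $r = k+1$, which is excluded there. Repeated indices are summed. The
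momenta are antisymmetric in each group of lower indices, and only those with
increasing indices count as coordinates. In formulas for forms along the
fibers, $dp$ and $dq$ are restricted to~$VP$.

\begin{thm}[Polylagrangian Darboux theorem] \label{thm:DP}
 Let $\fp$ be polylagrangian of rank~$N$, with involutive distribution~$L$,
 and let $\hat{e}_1,\ldots,\hat{e}_{\hat{n}}$ be a local frame of~$\hat{T}$.
 Every point of $P$ over the domain of this frame has a neighborhood with
 coordinates $(x^\mu,q^i,p^a_{i_1 \ldots i_k},w^\kappa)$, where the $x^\mu$
 are coordinates on~$M$ and $1 \leqslant i \leqslant N$, in which
 \begin{equation} \label{eq:DP}
  \fp~=~\tfrac{1}{k!} \; dp^a_{i_1 \ldots i_k} \wedge
        dq^{i_1} \wedge \ldots \wedge dq^{i_k} \otimes \hat{e}_a~.
 \end{equation}
 The fields $\partial/\partial w^\kappa$ span $\ker\fp$, and together with the
 fields $\partial/\partial p^a_{i_1 \ldots i_k}$ they span~$L$. For $k=1$, the
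 coordinates can be chosen so that
 $\fp = (dq^i \wedge dp^a_i) \otimes \hat{e}_a$.
\end{thm}

\begin{thm}[Multilagrangian Darboux theorem] \label{thm:DM}
 Let $\omega$ be multilagrangian of rank~$N$ and horizontality degree $k+1-r$,
 with involutive distribution~$L$. Every point of $P$ has a neighborhood with
 coordinates
 $(x^\mu,q^i,p_{i_1 \ldots i_s;\,\mu_1 \ldots \mu_{k-s}},w^\kappa)$, where the
 $x^\mu$ are coordinates on~$M$, $1 \leqslant i \leqslant N$ and
 $0 \leqslant s \leqslant r-1$, in which
 \begin{equation} \label{eq:DM}
  \omega~=~\sum_{s=0}^{r-1} \tfrac{1}{s!\,(k-s)!} \;
           dp_{i_1 \ldots i_s;\,\mu_1 \ldots \mu_{k-s}} \wedge
           dq^{i_1} \wedge \ldots \wedge dq^{i_s} \wedge
           dx^{\mu_1} \wedge \ldots \wedge dx^{\mu_{k-s}}~.
 \end{equation}
 The fields $\partial/\partial w^\kappa$ span $\ker\omega$, and together with
 the fields $\partial/\partial p_{i_1 \ldots i_s;\,\mu_1 \ldots \mu_{k-s}}$
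 they span~$L$. The symbol of $\omega$ is
 \begin{multline} \label{eq:DS}
  \fp~=~\tfrac{1}{(r-1)!\,(k+1-r)!} \,
        \bigl( dp_{i_1 \ldots i_{r-1};\,\mu_1 \ldots \mu_{k+1-r}} \wedge
               dq^{i_1} \wedge \ldots \wedge dq^{i_{r-1}} \bigr) \\
        \otimes
        \bigl( dx^{\mu_1} \wedge \ldots \wedge dx^{\mu_{k+1-r}} \bigr)~.
 \end{multline}
 For $k=n$ and $r=2$, the coordinates can be chosen so that $\omega$ is given
 by~(\ref{eq:MS}) and $\fp = (dq^i \wedge dp_i^\mu) \otimes d^{\,n}x_\mu$.
\end{thm}

\begin{proof}[Proof of both theorems]
 Fix a point $o$ of~$P$.

 \emph{Step 1: an adapted chart.}
 By the Frobenius theorem, near $o$ there are $N+n$ functions whose
 differentials form a frame of the annihilator of $L$ in~$T^*P$. The $dx^\mu$
 are independent and annihilate~$L$, so $n$ of these functions can be
 exchanged for the~$x^\mu$. Call the others $q^i$, and add functions
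 $y^\lambda$ to obtain a chart. We may assume that it maps onto a cube, with
 $o$ at the center~$0$. We order its coordinates as
 \[
  (y,q,x)~.
 \]
 Then $L$ is spanned by the $\partial/\partial y^\lambda$, and $VP$ by these
 and the $\partial/\partial q^i$. In the multilagrangian case put $z = (q,x)$.
 In the polylagrangian case put $z = q$, and regard $x$ as a parameter. In
 both cases the $\omega^a$ are closed forms in the variables $(y,z)$, and we
 may take $e^j = dz^j$ in~(\ref{eq:C}).

 \emph{Step 2: a primitive.}
 By Theorem~\ref{thm:PL} in Appendix~\ref{app:PL}, $\omega^a = d\theta^a$,
 where $\theta^a$ is smooth in $(y,q,x)$ and each of its monomials arises from
 a monomial of $\omega^a$ by deleting the first factor. By
 Proposition~\ref{prp:KER}, a monomial of $\omega^a$ has at most one factor
 $dy^\lambda$. If there is one, it comes first and is deleted. In the
 multilagrangian case, a monomial of $\omega$ also has at most $r$ factors
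 among the $dy^\lambda$ and~$dq^i$. If there are any, one of them comes first,
 so in every case at most $r-1$ remain. Hence, for certain functions $p^a_I$,
 \begin{equation} \label{eq:NF}
  \theta^a~=~\sum_{I \in \Adm} p^a_I \, dz^I
  \qquad \mbox{and} \qquad
  \omega^a~=~\sum_{I \in \Adm} dp^a_I \wedge dz^I~.
 \end{equation}

 \emph{Step 3: its coefficients are coordinates.}
 Contracting the second equation in~(\ref{eq:NF}) with $v \in L$ and comparing
 with~(\ref{eq:C}), we find
 \[
  dp^a_I \big|_L~=~c^a_I~.
 \]
 These restrictions are linearly independent. So we can select functions
 $w^\kappa$ among the $y^\lambda$ such that the $dp^a_I$ and $dw^\kappa$
 restrict to a basis of~$L_o^*$. Since the $dx^\mu$ and $dq^i$ form a basis of
 the annihilator of~$L_o$ in $T_o^*P$, the differentials of $(x,q,p,w)$ form a
 basis of~$T_o^*P$. By the inverse function theorem, $(x,q,p,w)$ is a chart
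 near~$o$. In this chart, (\ref{eq:NF}) is~(\ref{eq:DP}) or~(\ref{eq:DM}),
 written with increasing indices.

 The remaining assertions can be read off. The distribution $L$ is the common
 kernel of the $dx^\mu$ and $dq^i$, so it is spanned by the
 $\partial/\partial p^a_I$ and $\partial/\partial w^\kappa$. The kernel of the
 form lies in $L$ by Proposition~\ref{prp:KER}, and by~(\ref{eq:C}) it is cut
 out there by the equations $dp^a_I = 0$, so it is spanned by the
 $\partial/\partial w^\kappa$. Inserting $r$ vertical vectors
 into~(\ref{eq:DM}) kills the terms with $s < r-1$ and leaves~(\ref{eq:DS}).
 Finally, for $k=1$ in Theorem~\ref{thm:DP}, replace $p^a_i$ by $-p^a_i$. For
 $k=n$ and $r=2$ in Theorem~\ref{thm:DM}, put
 $p_i^\mu = (-1)^\mu \, p_{i;\,1 \ldots \widehat{\mu} \ldots n}$, where the hat
 marks an omitted index, and $p = - p_{\,;\,1 \ldots n}$.
\end{proof}


\section{Conclusions and Outlook}

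Once the foliation has been straightened out, no further differential equation
has to be solved. The coordinates $x^\mu$ and $q^i$ of any adapted chart are
kept, and the momenta are the explicit integrals~(\ref{eq:P}) of the
coefficients of the form. Each hypothesis has one job in this construction.
Closedness provides a primitive, isotropy and horizontality determine which
coefficients it can have, and the surjectivity in~(\ref{eq:POLY})
or~(\ref{eq:MULT}) makes these coefficients independent.

The linear normal forms \cite[Theorems~3 and~6]{FG}, on which the original
proof rests, now become consequences. Regard a polylagrangian or
multilagrangian form on a vector space as a differential form with constant
coefficients. It is closed and its distribution is involutive, so
Theorem~\ref{thm:DP} or~\ref{thm:DM} applies, and the coordinate frame at the
origin is a canonical basis.

Step~2 works equally well for any finite chain of nested foliations, with the
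coordinates listed from the smallest leaves outwards, and this may be useful
for forms on towers of fibrations. The argument is local, however. It does not
replace the normal forms along submanifolds of Refs~\cite{Mar,LDS,SW} or the
global results of Refs~\cite{CIL,FY}.


\appendix

\section{Two Counterexamples}
\label{app:CE}

The first example explains the convention adopted for $r=1$.

\begin{exem} \label{ex:R1}
 Let $P = \mathbb{R}^3$ have coordinates $(x,q,p)$, with $x$ the base
 coordinate. Let $\omega = dp \wedge dx$, and let $L$ be spanned by
 $\partial/\partial p$. Then~(\ref{eq:MULT}) holds with $k=r=1$ and $N=1$, but
 $\partial/\partial q$ lies in $\ker\omega$ and not in~$L$.

 The description of the kernel is the only part of Theorem~\ref{thm:DM} that
 changes if one allows $r=1$ with $N>0$. The construction of the chart uses
 only~(\ref{eq:C}), horizontality and the first claim of
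 Proposition~\ref{prp:KER}, so it still yields~(\ref{eq:DM}). No $dq^i$ occurs
 in that formula, and the kernel is spanned by the
 $\partial/\partial w^\kappa$ together with the $\partial/\partial q^i$.
\end{exem}

The second shows that Theorem~\ref{thm:INT} needs the inequality
$N \geqslant r-1$.

\begin{exem} \label{ex:NR}
 Let $P = \mathbb{R}^3 \times \mathbb{R}^3$, with base coordinates
 $(x^1,x^2,x^3)$ and fiber coordinates $(u,v,w)$. Let
 $\omega = du \wedge dv \wedge d^{\,3}x$, and let $L$ be spanned by
 \[
  X~=~\frac{\partial}{\partial w}~, \qquad
  Y~=~\frac{\partial}{\partial u} + w \, \frac{\partial}{\partial v}~.
 \]
 Then $\ip_X \omega = 0$, while $\ip_Y \omega = (dv - w\,du) \wedge d^{\,3}x$
 spans $\bw^4 L^\bot = \bw^4_2 L^\bot$. So Definition~\ref{def:MULT} holds with
 $n=3$, $k=4$, $r=3$ and $N=1$, and $\binom{n}{k+1-r} = 3$. However,
 $[X,Y] = \partial/\partial v$ does not lie in~$L$.
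\end{exem}


\section{Poincar\'e Lemma}
\label{app:PL}

We go through the textbook proof (compare \cite[\S4]{BT} or
\cite[Chapter~10]{Ru}) and record the formula it produces. The monomials of a
form are the products $du^J$, with $J$ increasing, whose coefficient is not
identically zero.

\begin{thm} \label{thm:PL}
 Let $k \geqslant 1$, and let $\omega$ be a closed $(k+1)$-form on the cube
 $(-\epsilon,\epsilon)^D$ with coordinates $u^1,\ldots,u^D$. For an increasing
 $k$-tuple $J$ and $j < \min J$, let $\omega_{jJ}$ be the coefficient of
 $du^j \wedge du^J$ in~$\omega$. Then $\omega = d\theta$, where
 $\theta = \sum_J p_J \, du^J$ and
 \begin{equation} \label{eq:P}
  p_J(u)~=~\sum_{j < \min J} \, \int_0^{u^j}
           \omega_{jJ}(0,\ldots,0,t,u^{j+1},\ldots,u^D) \; dt~.
 \end{equation}
 In particular, every monomial of $\theta$ arises from a monomial of $\omega$
 by deleting its first factor. If $\omega$ depends smoothly on parameters, so
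 does~$\theta$.
\end{thm}

\begin{proof}
 Let $\omega^{(j)}$ be the pull-back of $\omega$ under the map that sets
 $u^1,\ldots,u^{j-1}$ equal to zero. These forms are closed, with
 $\omega^{(1)} = \omega$ and $\omega^{(D+1)} = 0$. Fix $j \leqslant D$ and write
 \[
  \omega^{(j)}~=~du^j \wedge \alpha + \beta~,
 \]
 where $\alpha$ and $\beta$ contain only the differentials
 $du^{j+1},\ldots,du^D$. Their coefficients depend only on $u^j,\ldots,u^D$,
 and $\beta|_{u^j=0} = \omega^{(j+1)}$. Let $d'$ be the exterior derivative in
 the variables $u^{j+1},\ldots,u^D$. The terms containing $du^j$ in
 $d\omega^{(j)} = 0$ give $d'\alpha = \partial\beta/\partial u^j$. Therefore
 $\theta^{(j)} = \int_0^{u^j} \alpha|_{u^j=t} \; dt$ satisfies
 \[
  d\theta^{(j)}~
  =~du^j \wedge \alpha + \int_0^{u^j} (d'\alpha)|_{u^j=t} \; dt~
  =~du^j \wedge \alpha + \beta - \beta|_{u^j=0}~
  =~\omega^{(j)} - \omega^{(j+1)}~.
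 \]
 Summing over $j$ gives $\omega = d\theta$ for $\theta = \sum_j \theta^{(j)}$,
 and the coefficients of this form are~(\ref{eq:P}).
\end{proof}


\end{document}
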